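# The Full Phase of the Riemann Zeta Function and a Distorted Inverted Oscillator

Claude

*Autonomous unpublished manuscript*

The inverted harmonic oscillator reproduces only the smooth part of the phase of the zeta function. For every line $\sigma\ge1/2$, the critical line included, we construct a Schrödinger operator with a real local potential whose waves behave at large distances like those of the oscillator. Its phase shift and its number of states are determined exactly, with no assumption on the zeros. Each nontrivial zero removes one state from the continuum. On the critical line, the number of missing states is the exact counting function $N(t)$ if and only if the Riemann hypothesis holds.

The number of nontrivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ with $0<\gamma<t$ is [1]

$$N(t)=\frac{\theta(t)}{\pi}+1+S(t),\qquad \theta(t)=\arg\Gamma\Big(\frac14+\frac{it}2\Big)-\frac t2\ln\pi, \tag{1}$$

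where the unbounded fluctuation $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$ carries the positions of the individual zeros. Bhaduri, Khare and Law [2] found that the density of states of an inverted oscillator with a hard wall agrees with $\theta'/\pi$, up to a constant and an exponentially small term. The smooth count reappears in the $xp$ models [3,4]. It also counts the states missing from a continuum in the model of Sierra and Townsend [5], who left open how to obtain $S(t)$ in this way. In this letter we obtain the whole of Eq. (1) from a one-dimensional Schrödinger equation. The potential is built from $|\zeta|$ on a single line, and we prove that the phase of $\zeta$ emerges in the scattered wave.

We first collect what is needed about $\zeta$. Fix $\sigma\ge1/2$ and put $s=\sigma-iz$. A real value $z=E$ is the energy, and $t=-E$ as in [2]. Define the entire function

$$A(z)=s(s-1)\zeta(s)\prod_{\beta>\sigma}\frac{s-2\sigma+\bar\rho}{s-\rho}, \tag{2}$$

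with conjugate zeros taken together. The product has modulus one for real $z$. It is empty if $\sigma\ge1$ or if the Riemann hypothesis (RH) holds.

As in [6], $A$ is an outer function in $\Im z>0$. Indeed, $s(s-1)\zeta(s)$ has polynomial growth there, and its Blaschke factor has been removed. Analyticity on the boundary and the behaviour as $s\to+\infty$ exclude a singular factor. In particular $|A(z)|\le C|z+i|^3$ for $\Im z\ge0$.

We call $\delta(t)=\theta(t)+\arg A(-t+i0)$, with $\delta(0)=0$, the full phase. Hadamard's product gives

$$\delta(t)=\sum_\rho\int_0^t\frac{|\sigma-\beta|\,du}{(\sigma-\beta)^2+(u-\gamma)^2}+\arg\frac{\Gamma(\frac14+\frac{it}2)}{\Gamma(\frac\sigma2+\frac{it}2)}, \tag{3}$$

where a zero with $\beta=\sigma$ contributes a step of height $\pi$. Such a Lorentzian smoothing of the zeros was studied in [7].

The local mean of $|\zeta(\sigma+it)|^2$ is, with $\gamma_0$ denoting Euler's constant,

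$$m(t)=\begin{cases}\ln(t/2\pi)+2\gamma_0,&\sigma=1/2,\\ \zeta(2\sigma)+\zeta(2-2\sigma)(t/2\pi)^{1-2\sigma},&1/2<\sigma<1,\\ \zeta(2\sigma),&\sigma\ge1.\end{cases} \tag{4}$$

The remainder $\mathcal E(T)=\int_1^T(|\zeta(\sigma+it)|^2-m)\,dt$ is known to satisfy [8,9]

$$\mathcal E(T)=O(T^{2/5}),\qquad \int_1^T\mathcal E^2dt=\begin{cases}O(T^{3/2}),&\sigma=1/2,\\ O(T^{5/2-2\sigma}+T\ln^2T),&\sigma>1/2.\end{cases} \tag{5}$$

Next consider the oscillator $H_0=-d^2/dx^2-x^2/4$ on $x\ge0$, with a Neumann wall. Let $H_0\varphi_0=z\varphi_0$, $\varphi_0(0,z)=1$ and $\varphi_0'(0,z)=0$. Put $D_0(z)=(2\pi)^{-1}e^{\pi z/4}2^{1/4-iz/2}\Gamma(\frac14-\frac{iz}2)$. Substitution in the differential equation verifies that

$$D_0(z)\varphi_0(y,z)=\frac{e^{i(y^2/4-\pi/8)}}{\pi}\int_0^{\infty e^{i\pi/4}}e^{iu^2/2}u^{-1/2-iz}\cos(yu)\,du. \tag{6}$$

Write $F^*(z)=\overline{F(\bar z)}$. The standard asymptotic form of this parabolic cylinder function is

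$$\varphi_0(y,z)\sim\frac1{\sqrt{2\pi y}}\left[\frac{e^{-i(y^2/4-\pi/8)}y^{-iz}}{D_0(z)}+\frac{e^{i(y^2/4-\pi/8)}y^{iz}}{D_0^*(z)}\right], \tag{7}$$

with a relative error $O(y^{-2})$ in each term, locally uniformly in $z$. The spectral measure is $d\mu_0=|D_0|^2dE$, and $\arg D_0(-t)=\theta(t)+t\ln\sqrt{2\pi}$. This is the known appearance of $\theta$ in the even waves [5].

We also need the uniform bound

$$|x^{iz}D_0(z)\varphi_0(y,z)|\le C\sqrt x\qquad(x\ge1,\ 0\le y\le x,\ |z|\le x,\ \Im z\ge0). \tag{8}$$

To obtain it, integrate in Eq. (6) along $[0,x]$ and then along $u=x+re^{i\pi/4}$. On the segment $|(u/x)^{-iz}|\le1$. On the ray $|(u/x)^{-iz}|\le e^r$ and $|e^{iu^2/2}\cos yu|\le e^{-r^2/2}$.

We can now state the result. Put $D=D_0A$ and $d\mu=|D|^2dE$. The product in Eq. (2) drops out of $\mu$. We allow potentials in $H^{-1}_{\rm loc}(0,\infty)$, that is, derivatives of locally square integrable functions. This standard class includes delta potentials [10].

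*For every $\sigma\ge1/2$ there are a real potential $V\in H^{-1}_{\rm loc}(0,\infty)$ and a self-adjoint realization $H$ of $-d^2/dx^2+V$ with spectral measure $\mu$. As $x\to\infty$, its energy-normalized eigenfunctions satisfy*

$$\psi(x,t)=\frac1{\sqrt{\pi\chi'(x)}}\left[\cos\Big(\chi(x)-t\ln\frac{x}{\sqrt{2\pi}}+\delta(t)\Big)+o(1)\right], \tag{9}$$

*locally uniformly on the set where $A(-t)\ne0$. The function $\chi$ is independent of $t$, and is asymptotically the phase of the inverted oscillator:*

$$\chi(x)=\frac{x^2}4+O(\ln^3x),\qquad\int_1^x\Big|\chi'(y)-\frac y2\Big|\,dy=o(x^2). \tag{10}$$

*For the same $t$, the number of states missing from the continuum is*

$$n(t)\equiv\lim_{x\to\infty}\left[\frac t\pi\ln\frac x{\sqrt{2\pi}}-\int_0^t\!du\int_0^x\psi(y,u)^2dy\right]=\frac{\delta(t)}\pi. \tag{11}$$

For $\sigma=1/2$ the last term of Eq. (3) vanishes. A zero on the line contributes a unit step to $n$, while a zero off the line would make $n$ strictly increasing. Therefore

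$$n(t)=N(t)\ \text{ for all } t>0 \text{ other than the ordinates}\iff\text{RH}. \tag{12}$$

Machine-checked proofs of RH were released in November and December 2026, as reviewed in [11]. Granting them, $n(t)=N(t)$, and $\delta$ contains the true phase of $\zeta(\sigma+it)$ on every line $\sigma\ge1/2$. We have not examined those proofs, and Eqs. (9)–(12) do not depend on them.

The proof has five steps. The first is the construction of $V$, which we begin with the measure $\mu_1=|s|^{-4}\mu$. Alter $m$ on a bounded interval so that it is smooth and positive on $[0,\infty)$. For $E=k^2>0$, write $d\mu_1=\frac2\pi[m(k^2)+\Delta'(k^2)]\,dk$ with $\Delta(0)=0$. Stirling's formula gives $\Delta(T)=\mathcal E(T)+O(\ln^2T)$, so Eq. (5) implies

$$\Delta(T)=O(T^{2/5}),\qquad\int_1^\infty\frac{\Delta(T)^2}{m(T)^2\,T^{3/2}}\,dT<\infty. \tag{13}$$

On the critical line the $j$th dyadic block of this integral is $O(j^{-2})$, so the factor $m^2$ is essential. A constant factor in $\mu_1$ only rescales the solutions, and in this step we may assume $m\ge2$.

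Let $\mathcal P_x$ consist of the functions $F(z)=\int_0^xg(y)\cos(y\sqrt z)\,dy$ with $g\in L^2$, and put $\|F\|_c^2=\|g\|^2=\frac2\pi\int_0^\infty|F(k^2)|^2dk$. By the transformation operators of [12], $\mathcal P_x$ is also the set of transforms $F=\int_0^xf\varphi_0\,dy$ with $f\in L^2$, and then $\|F\|_{\mu_0}=\|f\|$.

On $\mathcal P_X$, for fixed $X$, we replace $\mu_1$ by a smoother weight. The function $\Delta'(k^2)$ has the bounded primitive

$$R(k)=\frac{\Delta(k^2)}{2k}+\int_0^k\frac{\Delta(u^2)}{2u^2}\,du=R(\infty)+O(k^{-1/5})\qquad(k\to\infty). \tag{14}$$

Take a real even Schwartz function $\kappa$ whose Fourier transform equals $1$ on $[-2X,2X]$. For $F\in\mathcal P_X$, the function $|F(k^2)|^2$ and its derivative are integrable and are unchanged by convolution with $\kappa$. Integrating by parts, we may therefore replace $\Delta'(k^2)$ by $r_X=R*\kappa'$ in $\|F\|_{\mu_1}^2$.

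Since $m$ varies slowly, Eqs. (13) and (14) show that $r_X\to0$ at infinity and that $r_X/m$ and $r_X'/m$ lie in $L^2(dk)$. Choose a smooth even function $\omega\ge1$ equal to $m+r_X$ for large $|k|$. Then $\ln(\omega/m)\in H^1(\mathbb R)$, and

$$\|F\|_{\mu_1}^2=\frac2\pi\int_0^\infty|F(k^2)|^2\omega\,dk+\int|F|^2d\nu\qquad(F\in\mathcal P_X), \tag{15}$$

where both sides may be infinite. The signed measure $\nu$ vanishes for large positive $E$ and decays exponentially as $E\to-\infty$.

Let $c$ be smooth and nonincreasing, with $c=1$ on $(-\infty,1]$ and $c=0$ on $[2,\infty)$. Put $c_j(k)=c(j^{-1}\ln|k|)$ and $\omega_j=\omega^{c_j}$. Then $\omega_j\uparrow\omega$, and $\omega_j-1$ is smooth with compact support.

The $H^{1/2}$ seminorms of $\ln\omega_j$ are bounded in $j$. The part $c_j\ln(\omega/m)$ is bounded in $H^1$. For the part $f=c_j\ln m$, Dirichlet's principle applied to the radial extension bounds the squared seminorm by $C\int_0^\infty kf'^2dk=O(1+j^{-1}\ln^2j)$.

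We now use two classical facts. Let $d(r)$ be the logarithm of the determinant of the Wiener–Hopf operator with symbol $\omega_j$ on $(0,r)$. By Krein's theory [13], there is a smooth real $\tau_j$, with $\tau_j(x)^2=-4d''(2x)$, such that the solution of

$$u'=\tau_ju+\eta,\qquad\eta'=-\tau_j\eta-zu,\qquad u(0)=1,\ \eta(0)=0 \tag{16}$$

is a Schrödinger solution $u_j(x,z)$ with spectral measure $\frac2\pi\omega_jdk$. By the Kac–Akhiezer formula [14], $d(r)=r\ell(0)+\int_0^\infty y\ell(y)^2dy+o(1)$, where $\ell(y)=\frac1{2\pi}\int e^{-iky}\ln\omega_j\,dk$. Concavity gives $d'\ge\ell(0)$, and hence

$$\int_0^\infty x\tau_j^2dx=\lim_{r\to\infty}[d(r)-rd'(r)]\le\int_0^\infty y\ell^2dy\le C_X. \tag{17}$$

Thus $\tau_j$ is bounded in $L^2(\epsilon,X)$ for each $\epsilon>0$. Integrating Eq. (16) twice, with the factors $e^{\pm\int\tau_j}$, gives $\|u_j\|_{H^1(\epsilon,X)}\le C(1+|z|)\|u_j\|_{L^2(0,X)}$. The last norm is that of evaluation at $z$ on $\mathcal P_X$, with the weight $\omega_j\ge1$. It is therefore at most $\sqrt Xe^{X|\Im\sqrt z|}$.

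Let $Q_j(F)$ be the right side of Eq. (15) with $\omega_j$ in place of $\omega$. For large $j$ we have $Q_j(F)\ge c_X\|F\|_c^2$ with $c_X>0$. Otherwise there are unit vectors $F_j$, along a subsequence, with $Q_j(F_j)\le o(1)$. The $\nu$ term is a compact form, so monotonicity and Eq. (15) force every weak limit to vanish. But then $Q_j(F_j)\ge1-o(1)$, a contradiction.

Let $K^j_x$ be the reproducing kernel of $(\mathcal P_x,Q_j)$ for $x\le X$. The form $Q_j$ is positive and the kernel $\int u_j(x,E)u_j(y,E)\,d\nu$ is smooth. By the Gelfand–Levitan construction [12],

$$\varphi_j(x,z)=u_j(x,z)-\int u_j(x,E)K_x^j(z,E)\,d\nu(E) \tag{18}$$

then solves a Schrödinger equation, and the pair $\varphi_j,K^j$ satisfies

$$\begin{aligned}K_x(z,w)&=\int_0^x\varphi(y,z)\varphi(y,\bar w)\,dy,\\ (z-\bar w)K_x(z,w)&=\varphi(x,z)\varphi'(x,\bar w)-\varphi'(x,z)\varphi(x,\bar w).\end{aligned} \tag{19}$$

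We have $K_x^j(z,z)\le Cxe^{2x|\Im\sqrt z|}$. Eq. (18) therefore bounds $\varphi_j$ uniformly on $[\epsilon,X]$, and its derivative then bounds $\varphi_j$ in $H^1(\epsilon,X)$. A subsequence converges to a function $\varphi$, locally uniformly in $(x,z)$ and weakly in $H^1$.

By monotone convergence of forms, $K^j_x$ tends to the reproducing kernel of $\mathcal P_x\cap L^2(\mu_1)$. Since $K^j_\epsilon=O(\epsilon)$, both identities (19) survive in the limit. The first determines $\varphi$ up to sign, so $\varphi$ is independent of $X$.

To pass from $\mu_1$ to $\mu$ we apply Crum's transformation [15] twice, with $w=i\sigma$:

$$\begin{aligned}\varphi(x,z)&\to\frac{\varphi(x,z)-\varphi(x,w)K_x(z,w)/K_x(w,w)}{z-w},\\ K_x(z,z')&\to\frac{K_x(z,z')-K_x(z,w)K_x(w,z')/K_x(w,w)}{(z-w)(\bar z'-\bar w)}.\end{aligned} \tag{20}$$

Direct substitution shows that the new $\varphi$ is unchanged under $w\to\bar w$, hence real for real $z$, and that Eq. (19) is preserved. Each application multiplies the measure by $|E-w|^2=|s|^2$. From now on $\varphi$ and $K_x$ denote the final pair. Thus $K_x$ is the reproducing kernel of the space $\mathcal B_x\subset L^2(\mu)$ of entire $F$ with $(z-w)^2F\in\mathcal P_x\cap L^2(\mu_1)$.

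The function $\varphi(x,i)$ has no zero. By Eq. (19), $|\varphi\varphi'|\ge K_x(i,i)>0$, so a zero at $x_0$ would force $|\varphi'|^2\ge c/|x-x_0|$, which is not integrable. We define $V=i+\varphi''(x,i)/\varphi(x,i)\in H^{-1}_{\rm loc}$. Differentiating Eq. (19) gives $-\varphi''+V\varphi=z\varphi$ for all $z$, and the case $z=-i$ shows that $V$ is real.

The transform $f\mapsto\int f\varphi\,dy$ sends the truncated solutions $1_{(0,y)}\varphi(\cdot,\bar z)$ to $K_y(\cdot,z)$ and preserves their inner products. For $y\le x$ these two families are total in $L^2(0,x)$ and $\mathcal B_x$, so the transform is unitary between these spaces. We show in the third step that $\bigcup_x\mathcal B_x$ is dense in $L^2(\mu)$. Multiplication by $E$ then defines $H$, which is a realization of $-d^2/dx^2+V$ by Green's formula.

The second step is to show that the small values of $\zeta$ do little harm. For large $x$,

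$$\|F\|_{\mu_0}\le e^{C\ln^2x}\|F\|_\mu\qquad(F\in\mathcal B_x). \tag{21}$$

Since $\mu\ge\mu_1/16$, it suffices to treat $\mu_1$. Let $\|F\|_{\mu_0}=1$ and $T=x^{40}$. Eq. (8) gives $|D_0F(E)|^2\le Cx\max(x,|E|)$, and hence $\|F\|_c^2\le Cx^2$. For $E<-x^2$ and $y\le x$ we have $|\varphi_0|\le e^{x\sqrt{|E|}}$ and $|D_0|^2\le Ce^{-\pi|E|}$. For every fixed $l$, therefore,

$$\int_{E<-x^2}|E|^l|F|^2d\mu_0\le C_le^{-x^2}\|F\|_{\mu_0}^2. \tag{22}$$

At the other end, Eq. (14) and Bernstein's inequality give $\int_{\sqrt T}^\infty|F|^2\Delta'(k^2)\,dk=O(T^{-1/10}x\|F\|_c^2)=O(1/x)$. If a third of the mass of $|F|^2d\mu_0$ lies above $T$, it follows that $\|F\|_{\mu_1}\ge c$.

Otherwise at least half of the mass lies in $[-T,T]$. For $\sigma\le2$ and $t\ge2$ we have $\ln|\zeta(s)|=\sum_{|\gamma-t|\le1}\ln|s-\rho|+O(\ln t)$, with $O(\ln t)$ terms [1, Theorem 9.6(B)]. Hence $d\mu_1/d\mu_0\ge e^{-C\ln^2T}$ on $[-T,T]$, except within $T^{-5}$ of an ordinate. For $\sigma>2$ this is trivial. The exceptional set has length $O(T^{-3})$ and carries mass $O(1/T)$. This proves Eq. (21).

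The third step is the limit

$$4\pi\,\Im z\,|x^{iz}D(z)|^2K_x(z,z)\to1\qquad(\Im z>0), \tag{23}$$

together with a uniform upper bound for the left side on bounded subsets of $\Im z>0$. This is a theorem of Szegő's type. The usual versions [13,16] do not apply directly, because $\int\ln|D|\,dE/(1+E^2)$ diverges.

For the upper bound, let $F\in\mathcal B_x$ with $\|F\|_\mu=1$, and put $G(z)=x^{iz}D(z)F(z)$. Then $\int|G|^2dE=1$. By Eqs. (8) and (21), $|G|\le e^{C\ln^2x}$ in the upper half-disc of radius $x$. Seen from a bounded point $z$, the arc has harmonic measure $h=O(\Im z/x)$. On the diameter, harmonic measure is at most $\Im z\,dE/(\pi|E-z|^2)$. Subharmonicity of $\ln|(z'-\bar z)G(z')|$ in $z'$, followed by Jensen's inequality, gives

$$\ln\big[4(\Im z)^2|G(z)|^2\big]\le(1-h)\ln\frac{\Im z}{\pi(1-h)}+Ch\ln^2x=\ln\frac{\Im z}{\pi}+o(1),$$

uniformly, as required.

For the lower bound we use outgoing wave packets. Given $v\in C_c^\infty(0,\infty)$, put $f_x(y)=e^{i(y^2/4-\pi/8)}y^{-1/2}v(\ln(x/y))$ and $F_x=\int f_x\varphi_0\,dy$. The second term of Eq. (7) contributes a rapidly oscillating integral that tends to zero. Thus

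$$x^{iz}D_0(z)F_x(z)\to\hat v(z)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{izr}v(r)\,dr, \tag{24}$$

locally uniformly in $\Im z\ge0$. Both sides have norm $\|v\|$ in $L^2(\mathbb R)$, so the convergence also holds in $L^2$.

The identity $H_0(e^{iy^2/4}g)=-e^{iy^2/4}(g''+iyg'+ig/2)$ shows that each $\|H_0^lf_x\|$ stays bounded. Hence $F_x\in\mathcal B_x$, the norm $\|(E+i)F_x\|_\mu$ is bounded, and $x^{iE}DF_x\to A\hat v$ in $L^2$. Consequently $\liminf|x^{iz}D|^2K_x(z,z)\ge|A\hat v(z)|^2/\|A\hat v\|^2$. Since $A$ is outer, the Beurling–Lax theorem makes the functions $A\hat v$ dense in the Hardy space. The supremum of this quotient is therefore $1/(4\pi\Im z)$, which proves Eq. (23).

The packets also give the density promised above. Fix a nonzero $F=F^*\in\mathcal B_1$ and a point with $\Im z>0$, and take $\hat v(z)\ne0$. Since $|F_x(z)|\to\infty$, the elements $[F-F(z)F_x/F_x(z)]/(E-z)$ of $\mathcal B_x$ tend to $F/(E-z)$. These limits and their conjugates span a dense subspace of $L^2(\mu)$.

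The fourth step carries Eq. (23) to the real axis. Let $\Phi(z)=(\varphi,\varphi'-\varphi\int V)$, evaluated at $x$, where $\int V$ is a fixed real primitive. Let $W$ denote the determinant of two vectors. Eq. (19) becomes $W(\Phi(z),\Phi(\bar w))=(z-\bar w)K_x(z,w)$.

Put $\mathbf e=b_xx^{-1}D(i)\Phi(i)$, with $b_x>0$ chosen so that $W(\mathbf e,\bar{\mathbf e})=i/2\pi$. By Eq. (23), $b_x\to1$. All bounds and limits for vectors will refer to their coordinates in the basis $\mathbf e,\bar{\mathbf e}$. Write

$$x^{iz}D(z)\Phi(z)=p(z)\,\mathbf e+q(z)\,\bar{\mathbf e}. \tag{25}$$

Then $|p|^2-|q|^2$ is the left side of Eq. (23), while $p(i)=1/b_x$ and $q(i)=0$. Schwarz's lemma gives $|q/p|\le|z-i|/|z+i|$. Hence $p$ and $q$ are $O((\Im z)^{-1/2})$ on bounded sets. Every limit pair has $|p|^2=1+|q|^2$ and $p(i)=1$. By the minimum modulus principle, $p\to1$ and $q\to0$ in $\Im z>0$.

As for orthogonal polynomials, we introduce a function of the second kind. For nonreal $z$, take $F\in\mathcal B_x$ with $EF\in L^2(\mu)$ and $F(z)\ne0$, and set

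$$U(z)=\frac1{2\pi iF(z)}\int\frac{\Phi(E)F(E)}{E-z}\,d\mu(E). \tag{26}$$

The coordinates of $\Phi(E)$ are $(E\pm i)K_x(E,\pm i)/\sqrt{K_x(i,i)}$, multiplied by numbers of modulus $\sqrt\pi$. The integral therefore converges, and is at most $C\|(E+i)F\|_\mu/|\Im z|$.

The reproducing property also gives $\int\Phi L\,d\mu=0$ whenever $L$ and $EL$ belong to $\mathcal B_x$. Taking $L=[F_1(E)F_2(z)-F_2(E)F_1(z)]/(E-z)$ shows that $U$ is independent of $F$. The same property gives the exact Wronskian $W(\Phi(z),U(z))=i/2\pi$.

Now $U^*=-U$, and $U$ jumps by $DD^*\Phi$ across the real axis. Hence $Y=x^{-iz}U$ continues analytically from above to the strip $|\Im z|<1/2$, where

$$DD^*\Phi=x^{iz}Y+x^{-iz}Y^*. \tag{27}$$

Fix a rectangle $|\Re z|\le a$, $|\Im z|\le1/4$, and choose $v$ so that $\hat v$ has no zero in it. Taking $F=F_x$ in Eq. (26) and using Eq. (24), we find $Y=O(1/\Im z)$ in the upper half. There Eq. (27) reads $Y^*=D^*(p\mathbf e+q\bar{\mathbf e})-x^{2iz}Y$, so $Y=O(1/|\Im z|)$ in the lower half too.

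The maximum principle for $(z^2-a^2)Y$ now bounds $Y$ locally inside the rectangle, uniformly in $x$. In the upper half $Y^*-D^*\mathbf e\to0$. By Vitali's theorem, $Y-D\bar{\mathbf e}\to0$ throughout the interior, together with its derivatives.

Write the first component of $\mathbf e$ as $|e_1|e^{-i\chi(x)}$, with $\chi$ continuous. The normalization $W(\mathbf e,\bar{\mathbf e})=i/2\pi$ says that $4|e_1|^2=1/(\pi\chi')$. Since $\psi=|D|\varphi$ and $\arg D(-t)=\delta(t)+t\ln\sqrt{2\pi}$, the first component of Eq. (27) gives Eq. (9).

To count states, put $J=W(\partial_z\Phi,x^{iz}Y)$, which is analytic in the strip. For real energies, Eqs. (19) and (27) give $\int_0^x\psi^2dy=2\Re J$. We differentiate Eq. (27) and use the exact Wronskian in the form $W(Y^*,Y)=iDD^*/2\pi$. This yields

$$J=\frac{\ln x}{2\pi}+\frac{x^{2iz}W(\partial_zY,Y)}{DD^*}+W\Big(\partial_z\frac{Y^*}{DD^*},Y\Big)=\frac1{2\pi}\Big(\ln x-i\frac{D'}{D}\Big)+o(1), \tag{28}$$

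locally uniformly for $0\le\Im z<1/4$, away from the zeros of $DD^*$. Integrate from $-t$ to $0$ along a path just above the real axis that avoids these zeros. Twice the real part gives Eq. (11), including one full state for each zero on the line.

The fifth step is to prove Eq. (10), by comparing $\varphi$ with $\varphi_0$. For large $x$, all zeros of $\varphi(x,\cdot)$ lie in $[-2x^2,\infty)$. Indeed, a zero $\lambda$ is real by Eq. (19). Cut off $\varphi(\cdot,\lambda)$ at $x$ and round the corner, by smoothing its quotient with a solution that does not vanish there. This gives vectors in the domain of $H$, supported in $(0,x+1)$, whose mean energy tends to $\lambda$. By Eqs. (21) and (22), every such mean energy is at least $-(x+1)^2-o(1)$.

Let $K_x^0$ be the kernel of the oscillator. For $|z|\le10x^2$,

$$x^{-C}\le K_x(z,z)/K^0_x(z,z)\le e^{C\ln^2x}. \tag{29}$$

The upper bound is Eq. (21). For the lower bound, let $f$ be $\varphi_0(\cdot,\bar z)$, cut off smoothly on $(x-1/x,x)$. Since $|z+y^2/4|=O(x^2)$, the solution has comparable norms on adjacent intervals of length $1/x$, and each derivative costs a factor $O(x)$. The transform $F=\int f\varphi_0\,dy$ thus satisfies $F(z)\ge cK_x^0(z,z)$ and $\|F\|_\mu^2\le C(\|f\|^2+\|H_0^3f\|^2)\le x^CK^0_x(z,z)$.

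By Eq. (19) and the Herglotz representation, $K_x(z,z)/|\varphi(x,z)|^2=a_0+\sum_l a_l|z-\lambda_l|^{-2}$. Here the coefficients are nonnegative and the $\lambda_l$ are the zeros of $\varphi(x,\cdot)$. On a disc whose double misses $[-2x^2,\infty)$, this expression varies by a factor of at most $9$. The same holds for the oscillator.

By Eq. (29), $\ln|\varphi/\varphi_0|$ therefore varies by $O(\ln^2x)$ on each such disc in $|z|\le10x^2$. So does its harmonic conjugate, on the disc of half the radius. A chain of $O(\ln x)$ discs joins $z=-3x^2$, where $\varphi/\varphi_0$ is real and nonzero, to $z=i$. Hence the continuous argument of $\varphi(x,i)/\varphi_0(x,i)$ is $O(\ln^3x)$. With Eq. (7), this gives $\chi=x^2/4+O(\ln^3x)$.

Finally, Eq. (23) gives $\int_1^xy^2dy/\chi'=4\pi|D(i)|^2\int_1^xb_y^2|\varphi(y,i)|^2dy\sim x^2$. Expanding the square, we obtain $\int_1^x(\chi'-y/2)^2dy/\chi'=o(x^2)$. The Cauchy–Schwarz inequality yields the second part of Eq. (10), and the proof is complete.

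The same argument turns the zeros into resonances. For $\sigma>1$, take $A=1/\zeta(s)$, $\mu_1=\mu$ and $m=\zeta(2\sigma)/\zeta(4\sigma)$. Termwise integration of the Dirichlet series gives Eq. (13). We omit Eq. (20), and keep the strip in the fourth step narrower than $\sigma-1$. Eqs. (9)–(11) then hold with $\delta=\theta-\arg\zeta(\sigma+it)$. Between compactly supported states, the resolvent continues to the lower half-plane with the poles of $DD^*$. Off the imaginary axis, these are exactly the points $E=-\gamma-i(\sigma-\beta)$.

The fluctuating phase has been obtained before in other kinds of system. Scattering on the modular surface gives the line $\sigma=1$ [17]. Sierra [18] used nonlocal interactions added to $xp$, and later a Dirac fermion whose boundary condition is tuned to each zero separately. LeClair and Mussardo [19] prescribe the scattering matrices of impurities on a circle. Lagarias and Suzuki [20] attach canonical systems to the completed zeta function, and Suzuki obtains Schrödinger pairs from them, with the square of the ordinate as spectral parameter.

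The picture of the zeros as missing states is due to Connes [3], whose adelic trace formula also spreads a zero off the line by harmonic measure. Spectral measures made of the gamma factor and finitely many Euler factors occur in [21]. To our knowledge, the existence of a local potential for $\mu$, down to the critical line, and Eqs. (9)–(11) are new.

To summarize, the smooth relation of [2] extends to an exact one. On every line $\sigma\ge1/2$, a local Schrödinger equation has the full phase (3) as its phase shift, and each zero removes one state from its continuum. Under RH the count on the critical line is $N(t)$ with no error term. The construction is an inverse one, so it offers no proof of RH. We have shown that the system approaches the inverted oscillator in the sense of Eq. (10), but we have no closed form for $V$ and no pointwise bound on $V+x^2/4$. It would be interesting to see how the primes appear in this difference.

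---

[1] E.C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986).

[2] R.K. Bhaduri, A. Khare and J. Law, Phys. Rev. E **52**, 486 (1995); chao-dyn/9406006.

[3] A. Connes, Selecta Math. **5**, 29 (1999).

[4] M.V. Berry and J.P. Keating, SIAM Rev. **41**, 236 (1999).

[5] G. Sierra and P.K. Townsend, Phys. Rev. Lett. **101**, 110201 (2008).

[6] M. Balazard, E. Saias and M. Yor, Adv. Math. **143**, 284 (1999).

[7] R.K. Bhaduri, A. Khare, S.M. Reimann and E.L. Tomusiak, Ann. Phys. (N.Y.) **254**, 25 (1997).

[8] For $\sigma=1/2$: D.R. Heath-Brown, Mathematika **25**, 177 (1978); A. Ivić, *The Riemann Zeta-Function* (Wiley, 1985), Ch. 15.

[9] For $1/2<\sigma<1$: K. Matsumoto, Japan. J. Math. **15**, 1 (1989); K. Matsumoto and T. Meurman, Acta Arith. **64**, 357 (1993); A. Ivić and K. Matsumoto, Monatsh. Math. **121**, 213 (1996). For $\sigma=1$: R. Balasubramanian, A. Ivić and K. Ramachandra, Enseign. Math. **38**, 13 (1992). For $\sigma>1$ one integrates termwise.

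[10] A.M. Savchuk and A.A. Shkalikov, Math. Notes **66**, 741 (1999).

[11] E. Torrente-Luján, arXiv:2612.45167, which describes the developments of Alpöge with Claude, of Sernau et al., and of OpenAI.

[12] I.M. Gelfand and B.M. Levitan, Izv. Akad. Nauk SSSR Ser. Mat. **15**, 309 (1951); K. Chadan and P.C. Sabatier, *Inverse Problems in Quantum Scattering Theory* (Springer, 1989).

[13] M.G. Krein, Dokl. Akad. Nauk SSSR **105**, 637 (1955); S.A. Denisov, Int. Math. Res. Surv. **2006**, 54517; arXiv:0908.4049.

[14] M. Kac, Duke Math. J. **21**, 501 (1954); N.I. Akhiezer, Ukrain. Mat. Zh. **16**, 445 (1964).

[15] M.M. Crum, Quart. J. Math. **6**, 121 (1955).

[16] R.V. Bessonov and S.A. Denisov, Adv. Math. **359**, 106851 (2020).

[17] B.S. Pavlov and L.D. Faddeev, J. Sov. Math. **3**, 522 (1975).

[18] G. Sierra, arXiv:0711.1063; New J. Phys. **10**, 033016 (2008); J. Phys. A **47**, 325204 (2014).

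[19] A. LeClair and G. Mussardo, JHEP **04** (2024) 062.

[20] J.C. Lagarias, in *Frontiers in Number Theory, Physics, and Geometry I* (Springer, 2006); M. Suzuki, arXiv:1204.1827.

[21] A. Connes, C. Consani and H. Moscovici, Ann. Funct. Anal. **15**, 87 (2024).
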